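# Order-disorder transition in a two dimensional lattice model with two symmetric absorbing states: exact Ising criticality

Claude

*Autonomous unpublished manuscript*

**Abstract.** The order-disorder transition of a two dimensional model with two symmetric absorbing states is expected to be of the Ising type. Park supported this expectation for the interacting monomer-dimer model by comparing numerical estimates of the relaxation exponent $\beta/(\nu z)$. We prove it for a model constructed for the purpose. The model has finitely many states per site, translation invariant rules of finite range and exactly two absorbing states, and every finite system is eventually absorbed. Its symmetry is broken exactly at Onsager's point, with $\beta=1/8$, $\nu=1$ and $\eta=1/4$. Its critical relaxation exponent equals that of the Ising model with Metropolis dynamics. The block Binder cumulant of a local order parameter also has the Ising limit. We do not settle the question for the interacting monomer-dimer model itself.

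## 1. Introduction

A two dimensional system with two symmetric absorbing states can break its symmetry while it is still active [1, 2]. Field theory suggests that this symmetry breaking order-disorder transition (SBODT) has the static and dynamic exponents of the kinetic Ising model, because the terms that violate detailed balance should be irrelevant [2, 3].

The interacting monomer-dimer model (IMD) has been a test case. Nam *et al* [4] reported non-Ising exponents and attributed them to the third state of that model. Park [5] estimated $\beta/(\nu z)=0.057\,650(12)$ for the Ising model with Metropolis dynamics. He found the relaxation of the IMD to be consistent with this value once strong corrections to scaling are taken into account. Simulations of other models with absorbing states also point to the Ising class [6–9]. All this evidence is numerical or perturbative. To our knowledge, Ising criticality has not been proved for any short-range model with two symmetric absorbing states.

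The obstacle is that the absorbing states must be accessible. Forbidding a flip and its reverse inside ordered regions preserves the Gibbs measure, but then no probability flows into the ordered states. If only the creation of defects is forbidden, as in [1], ordered patches live longer than in equilibrium and the stationary state is unknown.

We get around this by letting ordered patches stop, and making each site perform its skipped updates after it is reactivated. For the resulting model we prove three things.

* A finite system has exactly two absorbing states and is absorbed with probability one (Theorem 1).
* Whenever an auxiliary catalyst survives, every correlation function of a local order parameter is an Ising correlation function times a factor that does not depend on the temperature (Theorem 2).
* When the catalyst is dense, the ordinary magnetization stays within a factor $1\pm\delta$ of that of a kinetic Ising model, at all times and all temperatures (Theorem 3).

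For this model, the agreement of exponents that [5] finds within error bars becomes an equality, and the critical point is known exactly.

Several tools are borrowed. Local clocks with one step of memory are the "marching soldiers" of asynchronous computation [10]. That directed percolation can keep a growing surface smooth is due to Kertész and Wolf [11]. We also use the censoring inequality [12, 13], the contour argument for oriented percolation [14] and Newman's covariance inequality [15]. What is new is their use to make absorbing states accessible without changing the critical behavior.

Section 2 defines the model. Section 3.1 collects what we need about the Ising model, and sections 3.2–3.4 prove the three theorems. Section 4 summarizes the results and their limits.

## 2. Two Dimensional Model with Dormant Sites

We work on $\mathbb Z^2$ or on an $L\times L$ torus with $L\ge5$. Distances are $\ell^1$ distances, and $B_R(x)$ is the ball of radius $R$ around $x$. The parameters are a coupling $K>0$ and a probability $0<\lambda<1$. We write $K_c=\frac12\ln(1+\sqrt2)$.

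Each site $x$ carries

* a pair $s_x=(\sigma_x,b_x)$, made of a spin $\sigma_x=\pm1$ and a mark $b_x\in\{0,1\}$;
* a second such pair $r_x$, which records the previous value of $s_x$;
* a catalyst occupation number $n_x\in\{0,1\}$;
* an integer clock $h_x$.

The clocks obey

$$|h_x-h_y|\le1\quad\text{whenever }|x-y|\le2. \tag{1}$$

As in a solid-on-solid model, only differences of clocks belong to the configuration. Thus a site has 32 states and a bond has three.

**A move.** Site $x$ can move only if no neighbor has a smaller clock. It reads $s_y$ from each neighbor with $h_y=h_x$, and $r_y$ from each neighbor with $h_y=h_x+1$. Call the pairs it reads $(\hat\sigma_y,\hat b_y)$. The site is *selected* if $b_x=1$ and all four $\hat b_y$ vanish. A selected site flips its spin with probability

$$\tfrac12\min\Big\{1,\ \exp\Big(-2K\sigma_x\sum_y\hat\sigma_y\Big)\Big\}. \tag{2}$$

Whether selected or not, the site draws a new mark by a fair coin, stores its old pair in $r_x$, and increases $h_x$ by one.

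**A time step** has three stages.

1. *Catalyst.* If $B_1(x)$ contains a catalyst, the new $n_x$ equals 1 with probability $\lambda$. In all other cases it equals 0. All sites are updated in parallel and independently.
2. *Catching up.* Every site that has a neighbor with a larger clock moves.
3. *Regular moves.* Call $x$ *dormant* if $n_x=0$ and every $y\in B_2(x)$ has $h_y=h_x$ and $s_y=r_y=(\sigma_x,0)$. Every site that is not dormant at the start of this stage moves once. Those without a neighbor of smaller clock go first, and the others follow.

These moves are allowed. By (1), no site has both a higher and a lower neighbor, which settles stage 2. In stage 3, a lower neighbor of $x$ is not dormant and has no lower neighbor itself, so it moves before $x$.

Condition (1) is also preserved. Stage 2 replaces $h_x$ by $\max_{y\in B_1(x)}h_y$, which preserves (1). Stage 3 changes a difference in (1) only if exactly one of the two sites is dormant, and then that difference was zero.

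The rules have finite range. They respect the lattice symmetries and the reversal of all spins. On $\mathbb Z^2$, or for even $L$, reversing the spins on one sublattice gives an equivalent translation invariant model whose absorbing states are two checkerboards, as in the IMD.

On $\mathbb Z^2$ we use the *ordered initial condition*: $\sigma_x=1$, $n_x=1$, $h_x=0$ and $r_x=s_x$ for all $x$, with independent fair marks. We study two order parameters, the spin $\sigma_x$ and the spin on catalyst sites, $\psi_x=n_x\sigma_x$. Their averages at time $t$ are

$$m(t)=\langle\sigma_x(t)\rangle,\qquad m_\psi(t)=\langle\psi_x(t)\rangle .$$

At a critical point an order parameter is expected to decay as $t^{-\beta/(\nu z)}$. To avoid assuming a power law, we say that two positive functions have the *same relaxation exponent* if $-\ln f(t)/\ln t$ has the same upper limit and the same lower limit for both.

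## 3. Exact Results

### 3.1. Preliminary: relaxation of the two dimensional Ising model

Suppose that every site moves once in every step, so that all clocks stay equal. We call this the *reference dynamics* and denote its trajectory by $\bar s(x,t)=(\bar\sigma(x,t),\bar b(x,t))$.

Its marks are independent fair coins. At each step it therefore applies (2) on a random set of pairwise nonadjacent sites, chosen independently of the spins. A given site belongs to this set with probability $1/32$. This is an ordinary kinetic Ising model, and it preserves the Gibbs measures.

Let $\bar m(t)$ be its magnetization when all spins start at $+1$. Let $m_{\rm M}(t)$ be the same quantity for the continuous time Metropolis dynamics, which is the large $L$ limit of random single spin updates. Let $\mu^+$ be the plus state of the Ising model.

**Proposition 1.**

(a) *The law of $\bar\sigma(\cdot,t)$ converges to $\mu^+$.*

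(b) *$\bar m(t+1)\ge\frac{31}{32}\bar m(t)$.*

(c) *For every $a>0$ there is a constant $C$ such that, for all large integers $t$ and $t'=\lceil Ct\ln t\rceil$,*

$$m_{\rm M}(t')\le\bar m(t)+t^{-a},\qquad \bar m(t')\le m_{\rm M}(t)+t^{-a}. \tag{3}$$

*In particular, $\bar m$ and $m_{\rm M}$ have the same relaxation exponent.*

*Proof.* Under (2), the probability that the new spin is $+1$ increases with the neighboring spins. Because of the factor $\frac12$, it also increases with the old spin. We implement (2) by setting the spin to $+1$ when a uniform random number is below this probability. Two runs with the same marks and random numbers then keep their order.

(a) The run from the all-plus state dominates the stationary run from $\mu^+$. It is dominated by the run in which the spins outside a box are frozen at $+1$. The latter converges to the Gibbs measure of the box, which tends to $\mu^+$ as the box grows.

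(b) Couple the runs from all plus and all minus. By symmetry and monotonicity,

$$\bar m(t)=\Pr\big[\bar\sigma^+(x,t)\ne\bar\sigma^-(x,t)\big]. \tag{4}$$

A disagreement survives the next step if $x$ is not selected. That event has probability $31/32$ and is independent of the present spins.

(c) Let $P_x$ be the transition operator (2) at site $x$. The Metropolis dynamics applies each $P_x$ at the times of a Poisson process of rate 2. Call a time-ordered list of updates *linked* if successive sites are equal or adjacent. Up to time $\tau$, the expected number of linked lists of length $j$ that end at a given site is at most $(10\tau)^j/j!$. Hence, up to time $t'$, passing to a torus of side $2t^2$ changes $m_{\rm M}$ by $O(e^{-t})$. It does not change $\bar m$. We work on this torus, with Gibbs measure $\mu$.

We first recall the censoring argument [12, 13]. After updates at $x_1,\dots,x_k$, the mean spin at the origin is
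$$(g,\,P_{x_1}\cdots P_{x_k}\sigma_0)_\mu ,$$
where the increasing function $g$ is the density of the all-plus state with respect to $\mu$. Each $P_x$ is self-adjoint and maps increasing functions to increasing functions. For increasing $f$ and $f'$ we have $(f,(1-P_x)f')_\mu\ge0$, since a flip at $x$ changes both in the same direction. So deleting an update cannot decrease the mean spin. In particular, $\bar m$ and $m_{\rm M}$ are nonincreasing.

Let $m_{\rm c}(j)$ be the mean spin at the origin after $j$ checkerboard sweeps. Updates at nonadjacent sites commute, so censoring gives two bounds.

* If a sequence of updates can be rearranged into $j$ rounds of distinct nonadjacent sites, it gives at least $m_{\rm c}(j)$.
* If it can be cut into $2j$ intervals, each containing every site, it gives at most $m_{\rm c}(j)$.

Take $j=60t$. The first bound applies to $t$ steps of the reference dynamics. For the Metropolis dynamics up to time $t$, assign each update to the round given by the length of the longest linked list that ends with it. More than $j$ rounds are needed with probability at most $4t^4(10t)^j/j!\le4t^42^{-j}$.

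Up to time $t'$, the second bound applies to either dynamics, except with probability at most
$$480\,t^5\,(31/32)^{\lfloor (C/120)\ln t\rfloor}.$$
For large $C$ this gives (3). Since $a$ is arbitrary, both functions are monotone and $\ln t'/\ln t\to1$, the relaxation exponents agree. ∎

We also use the exact solution of the Ising model [16]. The magnetization of $\mu^+$ is

$$m^*(K)=\begin{cases}0,&K\le K_c,\\ \big(1-\sinh^{-4}2K\big)^{1/8},&K>K_c.\end{cases} \tag{5}$$

For $K\le K_c$ the measure $\mu^+$ is symmetric under spin reversal. We denote its two point function by $G(x-y)$. It decays as $|x-y|^{-1/4}$ at $K_c$, and its correlation length diverges as $(K_c-K)^{-1}$.

### 3.2. Absorbing states

We return to the model of section 2. Let $\mathcal A_\pm$ be the configuration with equal clocks, no catalyst, and $s_x=r_x=(\pm1,0)$ for all $x$.

**Theorem 1.** *On the torus, $\mathcal A_+$ and $\mathcal A_-$ are the only absorbing states. Each can be reached from every non-absorbing configuration, and the system is absorbed with probability one.*

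*Proof.* In $\mathcal A_\pm$ all sites are dormant, so nothing changes. Starting from any other configuration, we describe a finite history of positive probability that ends in $\mathcal A_+$.

Some site can move in the first step. If the clocks are unequal, a site catches up. If there is a catalyst, it may survive and make its site move. In the remaining case some site is not dormant, because the configuration is not $\mathcal A_\pm$.

Let all new marks be 1, and let the catalyst die out in the second step. A marked site makes every site within distance 2 move, so after finitely many steps all sites are marked. From then on a step replaces $h_x$ by $1+\max_{y\in B_1(x)}h_y$. After at most $L$ more steps the clocks are equal.

Now fix $x$. Let the next marks be 0 at the four neighbors of $x$ and 1 elsewhere. In the following step no site is dormant and only $x$ is selected. With positive probability its spin ends at $+1$ and all marks return to 1. Repeat this for every $x$.

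Finally, let all new marks be 0 for two steps. Every site moves in both steps, because it has a mark first in $s_x$ and then in $r_x$. The result is $\mathcal A_+$.

By symmetry $\mathcal A_-$ is accessible too. The state space is finite, so absorption is certain. ∎

### 3.3. Exact correlation functions

From now on the lattice is $\mathbb Z^2$ and the initial condition is the ordered one.

Declare each point $(x,t)\in\mathbb Z^2\times\mathbb Z$ *open* with probability $\lambda$, independently, and call the resulting field $\omega$. We realize stage 1 by setting $n_x(t)=1$ exactly when $(x,t)$ is open and $B_1(x)$ contains a catalyst at time $t-1$.

The catalyst thus performs directed site percolation, whatever the spins do. Its density $\rho(t)$ decreases to a limit $\rho$. This limit is positive when $\lambda$ exceeds the percolation threshold $\lambda_c<1$.

Give each site its own list of random numbers, independent of $\omega$, and use the $j$th entry for its $j$th move. Unused entries are independent of the history, so this produces the correct process. Run the reference dynamics with the same lists and the same initial pairs, and put $\bar s(x,-1)=\bar s(x,0)$.

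**Lemma 1.** *For all $x$ and $t$,*

$$s_x(t)=\bar s\big(x,h_x(t)\big),\qquad r_x(t)=\bar s\big(x,h_x(t)-1\big). \tag{6}$$

*Moreover $h_x(t)\le t$, with equality whenever $n_x(t)=1$.*

*Proof.* Suppose that (6) holds before $x$ moves, and that $h_x=j$. The pair that $x$ reads from a neighbor $y$ is then $\bar s(y,j)$, whether $h_y=j$ or $h_y=j+1$. The move therefore produces $\bar s(x,j+1)$. This proves (6) by induction over the moves.

The clocks satisfy

$$h_x(t)=\max_{y\in B_1(x)}h_y(t-1)+\mathbf 1\{x\text{ is not dormant in step }t\}, \tag{7}$$

so $h_x(t)\le t$. If $n_x(t)=1$, then $x$ is not dormant and some $y\in B_1(x)$ has $n_y(t-1)=1$. By induction $h_y(t-1)=t-1$, and (7) gives $h_x(t)=t$. ∎

**Theorem 2.** *For all $K$ and $\lambda$, and all points $(x_i,t_i)$,*

$$\Big\langle\prod_i\psi_{x_i}(t_i)\Big\rangle=\Big\langle\prod_i n_{x_i}(t_i)\Big\rangle\Big\langle\prod_i\bar\sigma(x_i,t_i)\Big\rangle. \tag{8}$$

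*For every $\lambda>\lambda_c$, this has the following consequences.*

(a) *$m_\psi(t)=\rho(t)\bar m(t)$. Hence $m_\psi$ has the same relaxation exponent as $m_{\rm M}$, and $m_\psi(t)\to\rho\,m^*(K)$.*

(b) *For $K\le K_c$,*
$$\rho^2G(x-y)\le\lim_{t\to\infty}\langle\psi_x(t)\psi_y(t)\rangle\le\rho\,G(x-y).$$

(c) *Let $K=K_c$ and $\mathcal M=\sum_{x\in\Lambda}\psi_x$, where $\Lambda$ is a square block. Evaluate the Binder cumulant $1-\langle\mathcal M^4\rangle/(3\langle\mathcal M^2\rangle^2)$ in the limit $t\to\infty$. Its difference from the Binder cumulant of the same block in the critical Ising model tends to zero as $\Lambda$ grows.*

*Proof.* By Lemma 1, $\psi_x(t)=n_x(t)\bar\sigma(x,t)$. The field $n$ is a function of $\omega$, and $\bar\sigma$ is independent of $\omega$. This gives (8), and (a) follows from Proposition 1.

As $t\to\infty$, the field $n(t)$ converges in law to the indicator that an infinite open path runs backward in time from the given point. The Harris inequality gives $\rho^2\le\langle n_xn_y\rangle\le\rho$, which proves (b).

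This indicator is a limit of local functions of $\omega$, so ${\rm Cov}(n_x,n_y)\to0$ as $|x-y|\to\infty$. For (c), put $\bar{\mathcal M}=\sum_{x\in\Lambda}\bar\sigma_x$ and $X=\mathcal M-\rho\bar{\mathcal M}$. Since $\sum_xG(x)$ diverges at $K_c$,

$$\langle X^2\rangle=\sum_{x,y\in\Lambda}{\rm Cov}(n_x,n_y)\,G(x-y)=o\big(\langle\bar{\mathcal M}^2\rangle\big).$$

Ising correlations are nonnegative and $|n_x-\rho|\le1$. Together with Newman's Gaussian inequality [17], this gives
$$\langle X^6\rangle\le\langle\bar{\mathcal M}^6\rangle\le15\langle\bar{\mathcal M}^2\rangle^3 .$$
Hence $\langle X^4\rangle\le(\langle X^2\rangle\langle X^6\rangle)^{1/2}=o(\langle\bar{\mathcal M}^2\rangle^2)$. So $\mathcal M$ and $\rho\bar{\mathcal M}$ have asymptotically equal second and fourth moments, and $\rho$ cancels from the cumulant. ∎

### 3.4. Magnetization

Sites without catalyst may lag behind, and their lag depends on the spins. The spin $\sigma_x(t)$ is therefore a biased sample of the reference trajectory. The next theorem shows that the bias is small *relative to* the magnetization, even when the magnetization itself tends to zero.

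**Theorem 3.** *For every $0<\delta<1$ there is $\lambda_\delta<1$ such that the following hold for $\lambda_\delta\le\lambda<1$.*

(a) *For all $K$ and $t$,*
$$|m(t)-\bar m(t)|\le\delta\,\bar m(t).$$

(b) *The law of the configuration converges to a stationary state. This state is symmetric under spin reversal if and only if $K\le K_c$.*

(c) *For $K_c/2\le K\le K_c$ and all $x,y$, the stationary state satisfies*
$$|\langle\sigma_x\sigma_y\rangle-G(x-y)|\le\delta\,G(x-y).$$

By (a) and Proposition 1, $m$ has the same relaxation exponent as $m_{\rm M}$. By (a) and (5), $\beta=1/8$. By (c), $\eta=1/4$ and the correlation length in this range of $K$ is exactly that of the Ising model, so $\nu=1$.

The proof needs two lemmas. A *row path* from $(x,t)$ is a sequence $(x_0,t),(x_1,t-1),\dots$ with $x_0=x$ and $x_{i+1}\in\{x_i,x_i+e_1\}$. Call a point *good* if an infinite row path of open points starts there, and *bad* otherwise. A good point with $t\ge0$ carries a catalyst, so $h_x(t)=t$ there.

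A *chain* of length $k$ from $(x,t)$ is a sequence of bad points $(x_0,t),\dots,(x_{k-1},t-k+1)$ with $x_0=x$ and $|x_{i+1}-x_i|\le3$. Let $\kappa(x,t)$ be the supremum of the lengths of such chains, with $\kappa=0$ at good points. It depends only on $\omega$.

**Lemma 2.** *If $q=3(1-\lambda)^{1/4}\le1/3$, then $\Pr[\kappa(x,t)\ge k]\le(25q)^k$ for all $k\ge1$.*

*Proof.* For a bad point $(x,t)$, let $d\ge1$ be the smallest number such that no open row path with $d$ points starts there. The event that this number equals $d$ involves only the times $t-d+1,\dots,t$. Call its probability $p_d$.

Label the point $(x+ie_1,t-i-j)$ by $(i,j)$, where $i,j\ge0$. Let $W$ consist of the origin and both successors of every point reached from it by an open row path. On our event, $W$ is finite and connected, and it contains a point with $i+j=d-1$.

Draw a unit square around each point of $W$. The outer boundary of their union is a closed lattice curve of some length $N\ge2d$, and it passes through a fixed corner of the square at the origin. There are at most $3^N$ such curves.

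Half of the edges of the curve are upper or right sides of squares of $W$. The center of such a square is not open, since otherwise both of its successors would lie in $W$. The curve thus determines at least $N/4$ points that are not open. Therefore

$$p_d\le\sum_{N\ge2d}q^N\le2q^{2d},\qquad\sum_{d\ge1}p_d\,q^{-d}\le\frac{2q}{1-q}\le1 .$$

We claim that $k$ given points at consecutive times are all bad with probability at most $q^k$. For $k\le0$ this is trivial. For $k\ge1$, condition on the value of $d$ at the latest point. The points that are $d$ or more steps earlier depend on other time layers. By induction the probability is at most $\sum_dp_d\,q^{k-d}\le q^k$.

A ball of radius 3 has 25 sites, so there are at most $25^k$ candidate chains of length $k$. ∎

**Lemma 3.** *Fix $\omega$, and suppose $\kappa(x,t)=k<\infty$. Then $h_x(t)$, $s_x(t)$ and $r_x(t)$ are functions of the reference trajectory in the window*

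$$V_k(x,t)=\{(y,j):\ |y-x|\le3k,\ \ \max(0,t-k-1)\le j\le t\}.$$

*Under reversal of the spins in this window, $h_x(t)$ is even and $\sigma_x(t)$ is odd.*

*Proof.* If $k=0$ or $t=0$, then $h_x(t)=t$ and the claim follows from (6). Otherwise, let $\mathcal C$ be the set of points at positive times that lie on chains from $(x,t)$. A point $(y,j)\in\mathcal C$ has $j\ge t-k+1$ and $|y-x|\le3(k-1)$.

No chain has more than $k$ points. Following the site $y$ backward in time from $(y,j)$, we therefore meet a good point or time 0 at some time that is at least $t-k$. Clocks never decrease, so $h_y(j)\ge t-k$.

By (6), (7) and the definition of dormancy, $h_y(j)$ is determined by

* the field $\omega$;
* the clocks in $B_3(y)$ at time $j-1$;
* the pairs $\bar s(v,h'_v)$ and $\bar s(v,h'_v-1)$ for $v\in B_2(y)$, where $h'$ denotes the clocks after stage 2.

Each clock needed here belongs to a point of $\mathcal C$, to a good point, or to time 0. In the last two cases it equals $j-1$. In all cases it is at least $t-k$, so the pairs needed lie in $V_k(x,t)$.

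Computing the clocks on $\mathcal C$ in order of increasing time gives $h_x(t)$, and (6) then gives $s_x(t)$ and $r_x(t)$. Dormancy is invariant under spin reversal, which gives the parities. ∎

*Proof of Theorem 3.* (a) Let $\Delta=\sigma_x(t)-\bar\sigma(x,t)$. Run the model from all plus and from all minus, with the same $\omega$, marks and random numbers. Call the two values $\Delta^\pm$. By symmetry,
$$m(t)-\bar m(t)=\tfrac12\langle\Delta^+-\Delta^-\rangle .$$

If $\kappa(x,t)=0$, both values vanish. If $\kappa(x,t)=k\ge1$, Lemma 3 shows that they are equal unless the two reference trajectories disagree somewhere in $V_k(x,t)$.

These trajectories are independent of $\omega$. By (4) and Proposition 1(b), they disagree at a given point of the window with probability at most $(32/31)^{k+1}\bar m(t)$. Since $|\Delta^+-\Delta^-|\le4$, Lemma 2 gives

$$|m(t)-\bar m(t)|\le2\bar m(t)\sum_{k\ge1}(25q)^k(6k+1)^2(k+2)\Big(\frac{32}{31}\Big)^{k+1}. \tag{9}$$

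The sum does not depend on $K$ or $t$, and it tends to zero as $\lambda\to1$.

(b) Shift time so that step $t$ is at the origin, and let $t\to\infty$. In any finite window the catalyst eventually coincides with the one defined by infinite open paths. By Proposition 1(a), the reference trajectory in the window converges in law to the stationary trajectory of $\mu^+$.

The recursion in Lemma 3 has no other dependence on $t$ once $t>\kappa+1$, and $\kappa$ is almost surely finite. Hence the joint law of $s_x$, $r_x$, $n_x$ and $t-h_x$ on any finite set of sites converges. The limit is stationary because the rules have finite range.

For $K\le K_c$ the limit inherits the symmetry of $\mu^+$. For $K>K_c$, part (a) shows that its magnetization is at least $(1-\delta)m^*(K)>0$.

(c) Work in the stationary limit, condition on $\omega$, and put $k=\max\{\kappa(x,t),\kappa(y,t)\}$. If $k=0$, the conditional mean of $\sigma_x\sigma_y$ is $G(x-y)$. For $k\ge1$, put $R=4k+1$. We claim that

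$$\big|\langle\sigma_x\sigma_y\mid\omega\rangle\big|\le(2R+1)^4(\tanh K)^{-2R}\,G(x-y). \tag{10}$$

The Griffiths inequalities give $G(u+v)\ge G(u)G(v)$ and $G(u)\ge(\tanh K)^{|u|}$. If $|x-y|\le2R$, the right side of (10) is therefore at least 1, and the claim holds.

Suppose $|x-y|>2R$, and condition also on the spins $\bar\sigma(\cdot,t-k-1)$. By Lemma 3, $\sigma_x$ involves only spins, marks and random numbers in $B_R(x)$, and likewise for $\sigma_y$. The two are thus conditionally independent. Their conditional means $\phi_x$ and $\phi_y$ are odd functions of the spins in the two balls, bounded by 1. In particular, both have mean zero.

Let $S_x$ be the sum of the spins $\bar\sigma(\cdot,t-k-1)$ in $B_R(x)$, and define $S_y$ similarly. The functions $S_x\pm\phi_x$ and $S_y\pm\phi_y$ are increasing. Applying the FKG inequality to the four pairs, as in [15], gives

$$|\langle\phi_x\phi_y\rangle|\le\langle S_xS_y\rangle=\sum_{u\in B_R(x)}\ \sum_{v\in B_R(y)}G(u-v).$$

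Each term is at most $(\tanh K)^{-2R}G(x-y)$, which proves (10). Averaging over $\omega$ with Lemma 2, we obtain

$$\frac{|\langle\sigma_x\sigma_y\rangle-G(x-y)|}{G(x-y)}\le2\sum_{k\ge1}(25q)^k\Big[1+(8k+3)^4(\tanh K)^{-8k-2}\Big].$$

This tends to zero as $\lambda\to1$, uniformly for $K_c/2\le K\le K_c$. ∎

Dormant patches of every size do occur in this stationary state. Take a large box and consider three events: all its points are good at time $t-1$; none is open at time $t$; and $\bar s=(+1,0)$ throughout the box at times $t-2$ and $t-1$. These events are independent, and each has positive probability. Together they make the interior of the box a piece of $\mathcal A_+$ at time $t$.

## 4. Summary and Conclusion

We have constructed a short-range model with exactly two symmetric absorbing states and proved that its SBODT has Ising criticality. The transition lies at $K_c=\frac12\ln(1+\sqrt2)$, with $\beta=1/8$, $\nu=1$ and $\eta=1/4$. Its relaxation exponent equals that of the Metropolis dynamics, which is the quantity estimated in [5].

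These statements hold for the order parameter $\psi$ whenever the catalyst survives, and for the ordinary magnetization when $\lambda$ is close to one. The block Binder cumulant of $\psi$ also has the Ising limit. Accessible absorbing states and additional local states are thus rigorously compatible with Ising criticality.

The result has three limits. First, the proof depends on the catching-up rule, which the IMD lacks, so for the IMD itself the conclusion of [5] still rests on simulations. Second, we prove an equality of exponents and give no new value of $z$. Third, we treat only the SBODT inside the active phase, and make no claim that the infinite system also has an absorbing phase.
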